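\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{propos}[equation]{Proposition}
\def\E{{\mathbb E}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\LL{{\cal L}}
\def\sgn{\operatorname{sgn}}
\def\proof{\noindent{\bf Proof. }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{The worst-case gap of greedy two-choice allocation on regular graphs
of given conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
Balls arrive on uniformly chosen edges of a regular graph with $n$ vertices,
and each ball is put in the less loaded endpoint. Peres, Talwar and Wieder
(2015) proved that the gap between the largest and the smallest load is
$O(\beta^{-1}\log n)$, where $\beta$ is the conductance. We determine the worst
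case. For every sufficiently large fixed degree $d$, and all $\beta$ between
$1/n$ and a constant depending on $d$, the largest expected stationary gap among
simple $d$-regular graphs with at most $n$ vertices and conductance at least
$\beta$ has order $\beta^{-1}\log(2+\beta n)$. Thus their bound is attained,
logarithm included, when $\beta\ge n^{-1+\varepsilon}$. The lower bound already
holds for the excess of the maximum over the mean. It follows from a limit shape
theorem: any bipartite graph of maximal degree three can be turned into a regular
graph whose stationary loads follow a prescribed height function, with an error
bound in the supremum norm. The construction uses cliques joined by junctions
that rectify the fluctuations of the arrivals.

\vskip 3mm
{\bf Key words:} balanced allocation, conductance, invariant measures, local
equilibrium.

{\bf AMS Classification:} Primary: 60K35, 60C05, 68W20

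\section{Introduction}

In graphical two-choice allocation the bins are the $n$ vertices of a connected
$d$-regular graph $G$. Each ball arrives on a uniformly chosen edge and goes to
the endpoint with the smaller load; a fair coin decides ties. If balls arrive at
total rate $n$, the load $h_v$ of bin $v$ increases by one at rate
\begin{equation}\label{rate}
r_v(h)=1+\frac1d\sum_{u\sim v}\sgn(h_u-h_v).
\end{equation}
The \emph{gap} is $\max h-\min h$. Peres, Talwar and Wieder (2015) showed that,
whatever the number of balls, it is $O(\beta^{-1}\log n)$ with high probability,
where $\beta$ is the conductance of $G$. This is the right order for expanders.
On the cycle it gives $n\log n$, while the expected answer is $\sqrt n$. The
problem is to decide whether a better bound holds for all regular graphs of small
conductance.

We first observe that in equilibrium, for bounded degree, $\log n$ can be
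replaced by $\log(2+\beta n)$. Our main result is that nothing more can be
gained, for any sufficiently large fixed degree and over the whole range of small
conductances.

Every bin of a regular graph is offered balls at the same rate, so the loads have
no evident reason to acquire a slope. The slope comes from the following
mechanism. Join two large cliques by a few extra vertices, called \emph{hubs},
which have slightly more than half of their edges in the first clique and the
rest in the second. If the mean loads of the cliques differ by $\delta$, each hub
diverts balls from the higher to the lower one at some rate $j(\delta)$. The
function $j$ is not odd, because the load of a hub can fall behind more easily
than it can run ahead. As $d\to\infty$, the differences along a chain of cliques
evolve as a system of diffusions. With $k$ hubs per junction, its equilibrium
without current has independent coordinates with density proportional to
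$\exp(-2k\int^\delta j)$. For a suitable $k$ this density has a mean
$\kappa\ne0$. The chain then has slope $\kappa$, although it carries no current.

The extremal graphs are obtained by replacing each edge of an expander by such a
chain. The difficulty is that $d$ must stay fixed while the graph grows.
Moreover, it is not enough to control most of the chains, since the logarithmic
factor is collected in a vanishing fraction of the graph. We therefore observe
the stationary process from a junction chosen with a weight exponential in the
deviation from the predicted profile. Any local limit of this weighted measure is
a translation invariant equilibrium of the infinite system of diffusions, and its
marginal is a mixture of explicit densities. An energy inequality, which holds
with no slack in the limit, leaves only the density with mean $\kappa$. Thus the
slope is correct even where the deviation is large, and the expansion of the
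graph turns this into a uniform bound.

Two-choice allocation on the complete graph was analyzed by Azar, Broder, Karlin
and Upfal (1999), and for arbitrarily many balls by Berenbrink, Czumaj, Steger
and V\"ocking (2006). The graphical model is due to Kenthapadi and Panigrahy
(2006). Olesker-Taylor, Sauerwald and Zanetti (2026) proved that the mean
stationary difference across an edge, averaged over the edges, is bounded. This
gives a gap $O(n)$ in bounded degree. Our upper bound interpolates between theirs
and that of Peres, Talwar and Wieder, whose hyperbolic cosine potential we use
throughout. Bansal and Feldheim (2022) found a non-greedy strategy with
polylogarithmic gap on every regular graph of bounded degree, and Okechukwu
(2026b) sharpened its analysis. Okechukwu (2026a) proved lower bounds of
diffusive type for local rules, and compared them with the range of the Gaussian
free field. We know of no published lower bound for the greedy rule beyond that
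scale. When loads are averaged across edges instead, the gap is controlled by
effective resistances and can be much smaller than the conductance bound; see
Alistarh, Nadiradze and Sabour (2022) and Kraizberg (2026).

Some of our tools have appeared elsewhere. The differential equation for a large
clique is that of Mitzenmacher (1999), and traveling waves for equations of this
kind were studied by Greenberg, Malyshev and Popov (1995). The coupling in
Section \ref{s5} adapts one of Funaki and Spohn (1997). The step of identifying a
local limit as a mixture, and then removing the mixture by a second moment
computation, is used for a mass transport model by Barros, Ferrari, Garcia and
Mart\'{\i}nez (2002). Rectification of noise by asymmetric structures is known in
physics as the ratchet effect; see Reimann (2002).

\section{Definitions and results}

All graphs are finite, simple and connected, with at least two vertices. We write
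$|G|$ for the number of vertices of $G$, $\partial S$ for the set of edges
leaving $S$, and
\[
\iota(G):=\min\bigl\{|\partial S|/|S|:\ 0<|S|\le |G|/2\bigr\}.
\]
The \emph{conductance} of a $d$-regular graph is $\beta(G):=\iota(G)/d$.

The allocation process on a regular graph $G$ has generator
\[
\LL F(h)=\sum_v r_v(h)\,[F(h+{\bf 1}_v)-F(h)],
\]
with the rates \eqref{rate}. We identify load vectors that differ by a constant,
and denote the mean load by $\bar h$. Since $\sum_v r_v=|G|$, the process has the
same invariant measures as the usual chain with one ball per step.

\begin{thm}\label{upper}
Let $G$ be $d$-regular, with $n$ vertices and conductance $\beta$. The process
has a unique invariant probability $\pi_G$ and converges to it from every initial
state. Under $\pi_G$,
\[
\E[\max h-\min h]\le \frac{24}{\beta}\,\log(1+d\beta n).
\]
\end{thm}

The main result gives graphs that attain this order.

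\begin{thm}\label{lower}
There are absolute constants $d_0$ and $c>0$ with the following property. If
$d\ge d_0$ and $1/n\le\beta\le c/d^2$, then there is a $d$-regular graph $G$
with $|G|\le n$ and $\beta(G)\ge\beta$ such that
\[
\pi_G\Bigl(\max h-\bar h\ \ge\ \frac{c}{d^2\beta}\,\log(2+\beta n)\Bigr)
\ge\frac9{10}\,.
\]
\end{thm}

For fixed $d\ge d_0$ the worst expected gap therefore has order
$\beta^{-1}\log(2+\beta n)$. Our proof gives no numerical value for $d_0$, and it
does not cover small degrees.

We now describe the graphs. Let $H$ be a graph of maximal degree at most three.
Let $f$ be a function on its vertices that changes by exactly one along each
edge, and orient the edges in the direction of increasing $f$. Replace every edge
by an oriented path of length $\ell\ge2$, and call the resulting graph $H_\ell$.
Its oriented edges $e=(x,y)$ are called \emph{junctions}. Multiply $f$ by $\ell$
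and interpolate linearly, keeping the name $f$, so that $f_y-f_x=1$ for every
junction $(x,y)$. Let $N:=|H_\ell|$, and let $\bar f$ be the average of $f$ over
$H_\ell$.

Put $p:=49/96$, fix an even integer $k\ge2$, and let $M$ be the even number in
$\{d+3k+2,\,d+3k+3\}$. Each vertex $x$ of $H_\ell$ becomes a \emph{cluster} of
$M$ bins. It contains $k$ \emph{hubs} for each junction leaving $x$, and its
other bins form the \emph{core} $C_x$. For each junction $e=(x,y)$ choose sets
\[
A_e\subset C_x,\quad |A_e|=\lfloor pd\rfloor,\qquad
B_e\subset C_y,\quad |B_e|=d-\lfloor pd\rfloor,
\]
and join each hub of $e$ to all of $A_e\cup B_e$. Finally, add edges inside each
core so that all degrees become $d$.

The last step is possible for large $d$. The complement of the required graph on
$C_x$ must have degrees between $1$ and $6k+2$. Their sum is even because $|C_x|$
and $k$ are even, and a long enough sequence with these properties satisfies the
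Erd\H{o}s--Gallai conditions. Call any graph obtained in this way
$G(H,f,\ell,d)$.

Let $Y_x$ be the mean load of cluster $x$. The next theorem says that these means
reproduce $f$.

\begin{thm}\label{shape}
There are an even integer $k$ and a number $\kappa\neq0$ such that the following
holds. For each $\varepsilon>0$ there is $d_\varepsilon$ such that, for all
$d,\ell\ge d_\varepsilon$ and all $(H,f)$, the stationary loads on
$G(H,f,\ell,d)$ satisfy
\[
\E\max_x\bigl|Y_x-\bar h-\kappa(f_x-\bar f)\bigr|
\ \le\ \varepsilon\,\ell\,\frac{\log|H|}{\iota(H)}\,.
\]
\end{thm}

Two results enter the proof of Theorem \ref{shape}. One computes the mean current
through a junction when $d$ is large (Proposition \ref{current}). The other
describes the translation invariant equilibria of an infinite chain of junctions
(Proposition \ref{mixture}).

Section \ref{s3} contains the proof of Theorem \ref{upper} and the deduction of
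Theorem \ref{lower} from Theorem \ref{shape}. Sections \ref{s4} and \ref{s5}
treat the junction and the infinite chain, and Section \ref{s6} proves Theorem
\ref{shape}. The letters $c$ and $C$ denote positive constants that may change
from line to line. They depend only on $k$ and on their subscripts.

\section{The stationary process on a finite graph}\label{s3}

We use three standard facts. First, for a positive recurrent chain with constant
total jump rate and invariant probability $\pi$, and for nonnegative functions
$F,F_1,F_2$,
\begin{equation}\label{drift}
\LL F\le-F_1+F_2\quad\Longrightarrow\quad\pi(F_1)\le\pi(F_2);
\end{equation}
see Meyn and Tweedie (1993), Theorem 14.3.7. Second, suppose that a quantity $z$
has drift $m$ and jumps of size at most one, and that its squared jumps accumulate
at rate at most $3$. By Taylor's formula, for $0<\theta\le1/4$ the drift of
$\cosh\theta z$ is at most
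\begin{equation}\label{taylor}
\theta m\sinh\theta z+2\theta^2\cosh\theta z .
\end{equation}
Third, if $u$ is a function on a graph $G$ with median $m$, integration over its
level sets gives
\begin{equation}\label{coarea}
\iota(G)\sum_v|u_v-m|\le\sum|\nabla u| .
\end{equation}
Here $\nabla u$ is the difference of $u$ across an edge, and the last sum runs
over all edges. The following lemma allows us to dispense with the median.

\begin{lemma}\label{median}
Let $g$ be odd, increasing and convex on $[0,\infty)$, and let $\E X=0$. Then
$\E|g(X)|\le3\,\E|g(X)-t|$ for every $t\in\R$.
\end{lemma}
\proof Let $m$ be a median of $X$. The right side is smallest at $t=g(m)$. The
case $m=0$ is clear, so by symmetry assume $m>0$. Convexity gives
\[
g(m)-g(x)\ge g(m)\,\frac{m-x}{2m}\qquad(x\le m),
\]
as one checks separately on $[0,m]$, $[-m,0]$ and $(-\infty,-m]$. Since
$\E(m-X)_+\ge m$, we get $g(m)\le2\,\E|g(X)-g(m)|$. The triangle inequality
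finishes the proof. \qed

\paragraph{Proof of Theorem \ref{upper}}
Put $\gamma=\beta/12$, $z_v=h_v-\bar h$, $F=\sum_v\cosh\gamma z_v$ and
${\cal D}=\sum|\nabla\sinh\gamma z|$. The drift of $z_v$ is $r_v-1$, so
\eqref{rate} and \eqref{taylor} give $\LL F\le-\gamma{\cal D}/d+2\gamma^2F$. By
\eqref{coarea} and Lemma \ref{median},
\[
F-n\le\sum_v|\sinh\gamma z_v|\le\frac{3{\cal D}}{d\beta}\,.
\]
Hence
\[
\LL F\le-\frac{\gamma}{2d}\,{\cal D}+2\gamma^2n .
\]
Summing along a path from a minimum to a maximum of $h$, we see that
${\cal D}\ge2\sinh(\gamma(\max h-\min h)/2)$. So $\LL F\le-1$ outside a finite
set. The flat state can be reached from every state by adding balls to least
loaded bins. Foster's criterion now gives existence, uniqueness and convergence.
By \eqref{drift}, $\E{\cal D}\le4\gamma dn$. The bound follows from Jensen's
inequality and $\sinh^{-1}t\le\log(1+2t)$. \qed

\paragraph{Proof of Theorem \ref{lower}}
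We first estimate the conductance of $G=G(H,f,\ell,d)$. Let $u$ be a function on
$H_\ell$, and let $m$ be its median over the vertices of $H$. Compare each
interior vertex of a path with the first vertex of that path. Using
\eqref{coarea} on $H$ and $\iota(H)\le3$, we obtain
\begin{equation}\label{poincare}
\sum_{x\in H_\ell}|u_x-m|\le3\ell\sum_{x\in H}|u_x-m|+\ell\sum|\nabla u|
\le\frac{6\ell}{\iota(H)}\sum|\nabla u| .
\end{equation}
Now let $u$ be a function on $G$, and apply \eqref{poincare} to its values at one
bin of each cluster. Clusters are connected and meet at most three junctions, so
for some $m$
\[
\sum_{v\in G}|u_v-m|\le M\Bigl(\frac{18\ell}{\iota(H)}+1\Bigr)\sum|\nabla u| .
\]
Taking indicator functions, and $d$ so large that $M\le2d$, we find
\begin{equation}\label{cond}
\beta(G)\ge\frac{\iota(H)}{42\,d^2\ell}\,.
\end{equation}

There are cubic graphs of every large even order with $\iota$ bounded below
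(Bollob\'as (1988)). Subdividing each edge once makes them bipartite, and $\iota$
stays bounded below by \eqref{poincare}. So there is an absolute $\iota_0\in(0,1]$
for which we can choose a bipartite $H$ of maximal degree at most three, with
$\iota(H)\ge\iota_0$ and with between $c\beta n$ and $\beta n$ edges. When
$\beta n$ is small we take a single edge. In both cases
$\log|H|\ge c\log(2+\beta n)$.

Let $\ell=\lfloor\iota_0/(42d^2\beta)\rfloor$. Fix a vertex $o$ of $H$, and let
$f$ be the distance from $o$ multiplied by $-\sgn\kappa$. Then
$\beta(G)\ge\beta$ by \eqref{cond}, and $|G|=MN\le2d\cdot2\ell\beta n\le n$.

At most $3\cdot2^{s/\ell}$ vertices of $H_\ell$ are at distance $s$ from $o$,
while $N\ge\ell|H|/2$. The average distance from $o$ is therefore at least
$c\,\ell\log|H|$, which means that
\[
\kappa(f_o-\bar f)\ge c_1\,\ell\log|H|
\]
for an absolute $c_1>0$. Apply Theorem \ref{shape} with
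$\varepsilon=c_1\iota_0/20$. Its hypothesis $d,\ell\ge d_\varepsilon$ holds if
$d_0$ is large and the constant $c$ of the statement is small. By Markov's
inequality, $Y_o-\bar h\ge\frac12c_1\ell\log|H|$ with probability at least
$9/10$. Since $\max h\ge Y_o$, this proves the theorem. \qed

\section{A single junction}\label{s4}

In this section $k$ is any fixed even integer and $d$ is large. Put
\[
\alpha=\tfrac1{24},\qquad\eta=\alpha/4,\qquad b=\eta/4,
\qquad\text{so that } p=\tfrac12+\eta .
\]
For a probability $\mu$ on $\Z$ with mean $a$, define
\[
s_i(\mu)=\mu[i,\infty),\qquad q_i(\mu)=s_i(\mu)+s_{i+1}(\mu),\qquad
\Psi(\mu)=\sum_i\mu\{i\}\cosh\alpha(i-a).
\]
Then $q_i(\mu)=1+\sum_l\mu\{l\}\sgn(l-i)$, and the $\mu$-average of $q_i(\mu)$ is
one. By Markov's inequality,
\begin{equation}\label{tails}
q_i(\mu)\le4\Psi(\mu)e^{-\alpha(i-a)},\qquad
2-q_i(\mu)\le4\Psi(\mu)e^{\alpha(i-a)} .
\end{equation}

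Let $\mu_S$ be the empirical distribution of the loads in a set $S$ of bins, and
let $a_x$ be the mean of $\mu_{C_x}$. The neighborhood of a bin $v\in C_x$
differs from $C_x$ by a bounded number of bins. So for such $v$, and for a hub
$u$ of $e$,
\begin{equation}\label{rates}
\begin{split}
r_v&=q_{h_v}(\mu_{C_x})+O(1/d),\\
r_u&=p\,q_{h_u}(\mu_{A_e})+(1-p)\,q_{h_u}(\mu_{B_e})+O(1/d).
\end{split}
\end{equation}
For $e=(x,y)$ let $\delta_e:=Y_y-Y_x$, and define the \emph{current}
\begin{equation}\label{defI}
I_e:=\frac1d\sum_u\sum_{v\in B_e}\sgn(h_v-h_u)
=(1-p)\sum_u\bigl(q_{h_u}(\mu_{B_e})-1\bigr)+O(1/d),
\end{equation}
where $u$ runs over the hubs of $e$. Note that $|I_e|\le k$. The spread of the
loads near $e$ is measured by $\Lambda_e:=\Lambda_x+\Lambda_y$, where
\[
\Lambda_x:=C_0\,\Psi(\mu_{C_x})+\sum_{u\text{ hub in }x}\cosh b(h_u-a_x).
\]
One ball changes $\Lambda_e$ by a factor of at most two.

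\begin{propos}\label{spread}
If the constant $C_0\ge1$ is large enough, then for all large $d$
\[
\LL\Lambda_e\le-c\Lambda_e+C,\qquad
\delta_eI_e\ge k(1-p)|\delta_e|-C\Lambda_e^{1/2}.
\]
\end{propos}
\proof Write $\Psi=\Psi(\mu_{C_x})$. Let $X$ and $X'$ be the values of $h_v-a_x$
at two independent uniform bins of $C_x$. By \eqref{rates}, the drift of
$h_v-a_x$ is $q_{h_v}(\mu_{C_x})-1+O(1/d)$. From \eqref{taylor} and Lemma
\ref{median},
\begin{equation}\label{psi}
\begin{split}
\LL\Psi&\le-\frac\alpha2\,\E|\sinh\alpha X-\sinh\alpha X'|+2\alpha^2\Psi
+O(\Psi/d)\\
&\le-\frac\alpha{12}(\Psi-2)+O(\Psi/d).
\end{split}
\end{equation}
Now let $z=h_u-a_x$ for a hub $u$ of a junction $e$ leaving $x$. We have
$\mu_{A_e}\le C\mu_{C_x}$. By \eqref{tails} and \eqref{rates}, the drift of $z$
multiplied by $\sgn z$ is at most $-2\eta+C\Psi e^{-\alpha|z|}+O(1/d)$. So
\eqref{taylor} gives $\LL\cosh bz\le-2b^2\cosh bz+C\Psi$. Together with
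\eqref{psi}, this proves the first inequality.

For a term of \eqref{defI} write $h_v-h_u=\delta_e+\zeta_{uv}$. Then
$\delta_e\sgn(h_v-h_u)\ge|\delta_e|-2|\zeta_{uv}|$. There are
$k|B_e|\ge k(1-p)d$ terms. Since $\zeta_{uv}=(h_v-Y_y)-(h_u-Y_x)$ and
$\mu_{B_e}\le C\mu_{C_y}$, the average of $|\zeta_{uv}|$ is at most
$C\Lambda_e^{1/2}$. \qed

\begin{propos}\label{current}
There is a function $j:\R\to\R$, independent of $k$, such that:
\begin{itemize}
\item[(a)] $j$ is Lipschitz and strictly increasing, and
$j(\pm\infty)=\pm(1-p)$;
\item[(b)] $j$ is not odd;
\item[(c)] for every $A<\infty$,
\[
\lim_{T\to\infty}\ \limsup_{d\to\infty}\ \sup
\Bigl|\frac1T\int_0^T\E_h\,I_e(h(t))\,dt-k\,j(\delta_e(h))\Bigr|=0 .
\]
The supremum is over all graphs $G(H,f,\ell,d)$, all junctions $e$ and all
initial states $h$ with $\Lambda_e(h)\le A$.
\end{itemize}
\end{propos}

We need two lemmas to define $j$. A \emph{birth chain} is a Markov chain on $\Z$
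that jumps from $i$ to $i+1$ at a rate $q(t,i)\in[0,2]$, continuous in $t$. We
say that the rates are \emph{$K$-confining around $a$} if
\[
q(t,i)\ge1+\eta\ \text{ for } i\le a+t-K,\qquad
q(t,i)\le1-\eta\ \text{ for } i\ge a+t+K .
\]

\begin{lemma}\label{forget}
Let $X_t$ be a birth chain whose rates are $K$-confining around $a$, and let
$P_t$ be its transition kernel from time $0$ to time $t$. Then
\[
\E\cosh b(X_t-a-t)\le\E\cosh b(X_0-a)+C_K .
\]
Moreover, for every signed measure $\sigma$ of total mass zero,
\[
\|\sigma P_t\|_1\le C_Ke^{-c_Kt}\sum_i|\sigma_i|\cosh b(i-a).
\]
\end{lemma}
\proof Let $z_t=X_t-a-t$. By \eqref{taylor}, the drift of $\cosh bz_t$ is at most
$-2b^2\cosh bz_t+C_K$. This gives the first claim.

Suppose that $|z_t|\le B$, and put $l=\lfloor a+t+B\rfloor$ and $\tau=B+K+1$.
During $[t+\tau-1,t+\tau]$ the rates at all sites up to $l$ lie in $[1,2]$. The
chain can wait until this interval and then jump exactly up to $l$. So
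$X_{t+\tau}=l$ with conditional probability at least $c_{B,K}$.

For large $B$, these are the drift and minorization hypotheses of Harris'
theorem in the form of Hairer and Mattingly (2011). That theorem says that each
kernel from $z_t$ to $z_{t+\tau}$ contracts measures of mass zero by a factor
$\rho<1$ in the norm $\int(1+\rho'\cosh bz)\,d|\sigma|$. The numbers $\rho$ and
$\rho'>0$ depend only on the constants in the hypotheses. Composing the kernels
gives the second claim. \qed

The loads of a large core approximately follow the equation
\begin{equation}\label{ode}
\dot s_i=s_{i-1}^2-s_i^2,\qquad s_i=s_i(\mu(t)).
\end{equation}
It says that $\mu(t)$ is the law of a birth chain with rates $q_i(\mu(t))$. These
rates are bounded and Lipschitz in $\mu$, so there is a unique solution for each
initial law. Its mean increases at speed one.

\begin{lemma}\label{wave}
There is a strictly decreasing Lipschitz function $\Gamma:\R\to(0,2)$, with
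$\Gamma(z)\le8e^{-\alpha z}$ and $2-\Gamma(z)\le8e^{\alpha z}$, that has the
following property. If $\mu(t)$ solves \eqref{ode}, $\mu(0)$ has mean $a$ and
$\Psi(\mu(0))\le A$, then $\Psi(\mu(t))\le A\vee2$ and
\[
\sup_i|q_i(\mu(t))-\Gamma(i-a-t)|\le C_Ae^{-c_At}.
\]
\end{lemma}
\proof The computation \eqref{psi}, now without error terms, gives the bound on
$\Psi$. Let $\tilde\mu$ be another solution satisfying the same hypotheses, and
put $\sigma_i=s_i-\tilde s_i$. The means agree, so $\sum_i\sigma_i=0$. Also
\[
\dot\sigma_i=(s_{i-1}+\tilde s_{i-1})\sigma_{i-1}-(s_i+\tilde s_i)\sigma_i .
\]
This is the forward equation of a birth chain. By the bound on $\Psi$, its rates
are $C_A$-confining around $a$, and $|\sigma_i(0)|\le C_Ae^{-\alpha|i-a|}$. Lemma
\ref{forget} yields
\begin{equation}\label{contract}
\|s(t)-\tilde s(t)\|_1\le C_Ae^{-c_At}.
\end{equation}

For integers $m$, start \eqref{ode} at time $-m$ from the point mass at $-m$. By
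\eqref{contract} these solutions converge as $m\to\infty$. The limit $\omega(t)$,
$t\in\R$, is a solution with mean $t$ and $\Psi\le2$, and $\omega(t+1)$ is the
unit translate of $\omega(t)$. Hence $s_i(\omega(t))=S(i-t)$ for a function $S$
satisfying $S'(z)=S(z)^2-S(z-1)^2$. Put $\Gamma(z)=S(z)+S(z+1)$. All the claims
except strict monotonicity follow from \eqref{tails} and \eqref{contract}.

Suppose that $\omega(t)\{i\}=S(z)-S(z+1)$ is positive, where $z=i-t$. The chain
can stay at $i$, so this difference is positive at every point below $z$. The
chain can also jump, because $q_i\ge\omega(t)\{i\}$, so the difference is
positive just below $z+1$. It is therefore positive everywhere, and $S'<0$. \qed

\paragraph{Proof of Proposition \ref{current}}
A hub between two cores with means $t$ and $t+\delta$ is modeled by the birth
chain with rates $\Gamma_\delta(i-t)$, where
\[
\Gamma_\delta(z):=p\,\Gamma(z)+(1-p)\,\Gamma(z-\delta).
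\]
Since $2p=1+2\eta$, these rates are $K$-confining around $0$ with $K$ independent
of $\delta$. Start the chain from $-m$ at time $-m$ and let $m\to\infty$. By
Lemma \ref{forget}, its law at time $t$ converges to a law $\omega_\delta(t)$,
and $\omega_\delta(t+1)$ is the unit translate of $\omega_\delta(t)$.

Let $Z_\delta=X-t$, where $t$ is uniform on $[0,1)$ and $X$ has law
$\omega_\delta(t)$. Then $Z_\delta$ has a density, and
$\E\cosh bZ_\delta\le C$ uniformly in $\delta$. Integrating the forward equation
over one period gives, for Lipschitz $F$,
\begin{equation}\label{balance}
\E\,{\cal A}F(Z_\delta)=0,\qquad
{\cal A}F(z):=\Gamma_\delta(z)\bigl(F(z+1)-F(z)\bigr)-F'(z).
\end{equation}
The choice $F(z)=z$ shows that $\E\Gamma_\delta(Z_\delta)=1$. So we may define
\begin{equation}\label{defj}
j(\delta):=(1-p)\,\E[\Gamma(Z_\delta-\delta)-1]=p\,\E[1-\Gamma(Z_\delta)].
\end{equation}

\emph{(a)} Let $\delta<\delta'$. Then $\Gamma_\delta\le\Gamma_{\delta'}$, so
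$Z_\delta$ is stochastically smaller than $Z_{\delta'}$. The second formula in
\eqref{defj} gives $j(\delta)\le j(\delta')$, and the first gives
$j(\delta')-j(\delta)\le C(\delta'-\delta)$. If $j(\delta)=j(\delta')$, the
second formula forces $Z_\delta$ and $Z_{\delta'}$ to have the same law. The
first then gives $j(\delta)<j(\delta')$, a contradiction. The limits at
$\pm\infty$ follow from the tightness of the $Z_\delta$.

\emph{(b)} Since $2p=1+\alpha/2$ and $(\alpha/2)\coth(\alpha/2)>1$,
\begin{equation}\label{asym}
2(1-p)(e^\alpha-1)<\alpha,\qquad 2p(1-e^{-\alpha})<\alpha .
\end{equation}
Take $F(z)=e^{\alpha\min(z,m)}$. Then ${\cal A}F(z)=0$ for $z>m$. For $z<m$ we
use $\Gamma_\delta\le2(1-p)+\Gamma$ and the first inequality in \eqref{asym} to
get ${\cal A}F(z)\le-ce^{\alpha z}+C$. Letting $m\to\infty$ in \eqref{balance}
gives $\E e^{\alpha Z_\delta}\le C$. Therefore
\begin{equation}\label{right}
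1-p-j(\delta)=(1-p)\,\E[2-\Gamma(Z_\delta-\delta)]\le Ce^{-\alpha\delta}.
\end{equation}

By the second inequality in \eqref{asym}, there is $\theta\in(0,\alpha)$ with
$c_2:=\theta-2p(1-e^{-\theta})>0$. Take $F(z)=e^{-\theta\max(z,\delta)}$. Using
$\Gamma_\delta(z)\le2p+\Gamma(z-\delta)$, we have
\[
{\cal A}F(z)\ge c_2e^{-\theta z}-e^{-\theta\delta}\Gamma(z-\delta)
\qquad(z>\delta).
\]
For $z<\delta$ we have
${\cal A}F(z)\ge-2e^{-\theta\delta}\ge
-2e^{-\theta\delta}\Gamma(z-\delta)/\Gamma(0)$. So \eqref{balance} gives
\[
\E\Gamma(Z_\delta-\delta)\ge c\,e^{\theta\delta}\,
\E[e^{-\theta Z_\delta};\,Z_\delta>\delta].
\]
By tightness, the last expectation stays bounded below as $\delta\to-\infty$.
Thus $1-p+j(-\delta)\ge ce^{-\theta\delta}$ for large positive $\delta$. Since
$\theta<\alpha$, comparison with \eqref{right} shows that
$j(\delta)+j(-\delta)>0$ for large $\delta$.

\emph{(c)} Let $e=(x,y)$, and let $S$ be one of $C_x,A_e,C_y,B_e$. Denote by
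$\bar\mu_{C_x}$ and $\bar\mu_{C_y}$ the solutions of \eqref{ode} started from the
initial empirical distributions of the cores. Denote by $\bar\mu_{A_e}(t)$ the
law of the birth chain with rates $q_i(\bar\mu_{C_x}(t))$ started from the
initial $\mu_{A_e}$. Define $\bar\mu_{B_e}$ in the same way from $C_y$.

If $C$ is the core containing $S$, then by \eqref{rates} the drift of
$s_i(\mu_S)$ is $\mu_S\{i-1\}(q_{i-1}(\mu_C)+O(1/d))$. The variances at time $T$
of the corresponding martingales, summed over $i$, are at most $2T/|S|$. Doob's
inequality and Gronwall's lemma in the supremum norm give
\begin{equation}\label{lln}
\E\sup_{t\le T}\sup_i|q_i(\mu_S(t))-q_i(\bar\mu_S(t))|\le C_Td^{-1/2}.
\end{equation}
Hence the law of the load of a hub of $e$ satisfies the forward equation for the
rates
\[
\bar q(t,i)=p\,q_i(\bar\mu_{A_e}(t))+(1-p)\,q_i(\bar\mu_{B_e}(t)),
\]
up to an error of $\ell^1$ norm $C_Td^{-1/2}$. For $t\le T$ this law is thus
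within $C_Td^{-1/2}$, in total variation, of that of the birth chain $X_t$ with
rates $\bar q$ and the same starting point.

The laws $\bar\mu_{A_e}$ and $\bar\mu_{C_x}$ evolve under the same confining
rates, and $\mu_{A_e}\le C\mu_{C_x}$. Lemmas \ref{forget} and \ref{wave} give
\begin{equation}\label{subset}
\sup_i|q_i(\bar\mu_{A_e}(t))-\Gamma(i-a_x-t)|\le C_Ae^{-c_At},
\end{equation}
and the same for $B_e$ and $a_y$. Here $a_x$ and $a_y$ are the initial means. Put
$\delta=a_y-a_x$. From a large time $t_0$ on, we may replace $\bar q(t,i)$ by
$\Gamma_\delta(i-a_x-t)$ at a cost $C_Ae^{-c_At_0}$ in total variation. Also
$\E\cosh b(X_{t_0}-a_x-t_0)\le C_{A,t_0}$. By Lemma \ref{forget}, the distance
between the law of $X_t$ and $\omega_\delta(a_x+t)$ tends to zero as
$t\to\infty$, uniformly over the initial states considered.

Insert this, \eqref{lln} and \eqref{subset} in \eqref{defI}. Up to an error that
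vanishes when $d\to\infty$ and then $t\to\infty$, the expectation
$\E_hI_e(h(t))$ equals
\[
k(1-p)\sum_i\omega_\delta(a_x+t)\{i\}\,\bigl(\Gamma(i-a_x-t-\delta)-1\bigr).
\]
This function of $t$ has period one and mean $kj(\delta)$. Finally,
$|\delta-\delta_e|\le C_A/d$ and $j$ is Lipschitz. \qed

\section{The infinite chain}\label{s5}

Let $\Phi$ be the primitive of $j$ with minimum zero. It is strictly convex and
grows linearly at $\pm\infty$. We can now choose the number of hubs.

\begin{lemma}\label{choice}
There is an even $k\ge2$ such that
\[
\kappa:=\int\delta\,e^{-2k\Phi(\delta)}d\delta\Big/
\int e^{-2k\Phi(\delta)}d\delta\ \ne\ 0 .
\]
\end{lemma}
\proof Suppose not. Consider the image of the finite signed measure
$\delta e^{-4\Phi(\delta)}d\delta$ under the map $e^{-4\Phi}$. It is carried by
$[0,1]$ and all its moments vanish, so it is zero. Hence
$\int_{\{\Phi\le t\}}\delta\,d\delta=0$ for all $t>0$. Each set $\{\Phi\le t\}$
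is an interval, so it is symmetric about the origin. Then $\Phi$ is even and $j$
is odd, against Proposition \ref{current}(b). \qed

Fix this $k$ from now on, and put $\varphi=kj$. The \emph{infinite chain} is the
process on $\R^\Z$ given by
\begin{equation}\label{sde}
d\xi_i=\bigl(\varphi(\xi_{i+1})-2\varphi(\xi_i)+\varphi(\xi_{i-1})\bigr)dt
+dW_{i+1}-dW_i ,
\end{equation}
where the $W_i$ are independent standard Brownian motions. Since $\varphi$ is
bounded and Lipschitz, Picard iteration in the supremum norm gives a pathwise
unique solution for every initial condition.

For $|\lambda|<k(1-p)$ let $\nu_\lambda$ be the probability with density
proportional to $e^{2\lambda\delta-2k\Phi(\delta)}$. The product
$\nu_\lambda^{\otimes\Z}$ is invariant for \eqref{sde}. Indeed, on a finite cycle
the product is reversible, by integration by parts, and the solutions on long
cycles converge coordinatewise to that of \eqref{sde}.

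The mean $m(\lambda)$ of $\nu_\lambda$ is continuous and strictly increasing, and
$m(0)=\kappa$. It takes all real values, because the normalizing constant
diverges at both ends of the range of $\lambda$. Integration by parts gives
$\int\varphi\,d\nu_\lambda=\lambda$ and
$\int\delta(\varphi(\delta)-\lambda)\,d\nu_\lambda=\frac12$. Therefore
\begin{equation}\label{energy}
\int(\delta-\kappa)\varphi(\delta)\,d\nu_\lambda
=\tfrac12+\lambda\,(m(\lambda)-\kappa),
\end{equation}
and the last term is positive unless $\lambda=0$.

\begin{propos}\label{mixture}
Let $\mu$ be a translation invariant probability on $\R^\Z$ that is invariant for
\eqref{sde}, with $\E_\mu|\xi_0|<\infty$. Let
$\rho=\lim_LL^{-1}\sum_{i=1}^L\xi_i$ and $\lambda=m^{-1}(\rho)$. Then $\xi_0$ has
law $\E_\mu\nu_\lambda$. Consequently
\[
\E_\mu[(\xi_0-\kappa)\varphi(\xi_0)]\ge\tfrac12,
\]
with equality only if $\rho=\kappa$ almost surely.
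\end{propos}
\proof Let $\xi(0)$ have law $\mu$. Given $\xi(0)$, let $\xi'(0)$ have law
$\nu_\lambda^{\otimes\Z}$. Its coordinates are integrable: the $\nu_\lambda$
increase stochastically with $\lambda$, so
$\int|\delta|\,d\nu_\lambda\le|m(\lambda)|+C$. Drive both configurations by the
same Brownian motions. The coupled process is translation invariant, and
$\xi_0'(t)$ has law $\E_\mu\nu_\lambda$ for all $t$. Put
\[
X_i=\xi_i-\xi_i',\qquad u_i=\varphi(\xi_i)-\varphi(\xi_i'),\qquad
J_i(t)=\int_0^tu_i\,ds .
\]
The $u_i$ are bounded, $u_iX_i\ge0$, and
$X_i(t)=X_i(0)+J_{i+1}-2J_i+J_{i-1}$. Differentiating $\E(J_1-J_0)^2$ and using
translation invariance, we obtain
\begin{equation}\label{ltwo}
\tfrac12\,\E\bigl(J_1(T)-J_0(T)\bigr)^2+\int_0^T\E[u_0X_0]\,dt
=\E[J_0(T)X_0(0)].
\end{equation}
The right side is $O(T)$. So the bounded variables $(J_i(T)-J_0(T))/T$ tend to
zero in probability, for each $i$. By translation invariance and dominated
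convergence, for every $L$,
\[
\frac1T\,\E[J_0(T)X_0(0)]
=\E\Bigl[\frac{J_0(T)}T\cdot\frac1L\sum_{i=1}^LX_i(0)\Bigr]+o(1)
\qquad(T\to\infty).
\]
Both initial configurations have spatial mean $\rho$, so the average of the
$X_i(0)$ tends to zero in $L^1$ as $L\to\infty$. Hence the right side of
\eqref{ltwo} is $o(T)$, and $\E[u_0X_0]\to0$ along some sequence of times.

The laws of $\xi_0(t)$ and $\xi'_0(t)$ do not depend on $t$, and $\varphi$ is
continuous and strictly increasing. So $X_0\to0$ in probability along that
sequence, and the two laws coincide. The last assertion follows from
\eqref{energy}. \qed

\section{Proof of Theorem \ref{shape}}\label{s6}

Consider any sequence of graphs $G(H,f,\ell,d)$ with $d,\ell\to\infty$. Limits
and the symbol $o(1)$ refer to this sequence. The deviations to be bounded are
\[
U_x:=Y_x-\bar h-\kappa(f_x-\bar f).
\]
They satisfy $\sum_xU_x=0$, and $U_y-U_x=\delta_e-\kappa$ for $e=(x,y)$. When
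\eqref{rate} is summed over a cluster, the internal edges cancel. So $Y_x$ jumps
by $1/M$ at rate
\begin{equation}\label{Rx}
R_x=M+\sum_{e\text{ leaving }x}I_e-\sum_{e\text{ entering }x}I_e .
\end{equation}
It follows that $U_x$ has drift $(R_x-M)/M$ and jumps of size at most $1/M$, and
that its squared jumps accumulate at rate at most $(M+3k)/M^2$.

\paragraph{The weighted measure}
Fix $K\ge1$ and put $\gamma=K\iota(H)/\ell$, which tends to zero. Let $D\ge1$ be
a truncation level, which may vary arbitrarily along the sequence. Define
\[
w(u)=\min(\cosh\gamma u,\,D),\qquad g(u)=\int_0^uw,\qquad\psi(u)=\int_0^ug .
\]
Then $|w'|\le\gamma w$, and so $w-1\le\gamma|g|$. Put $w_x=w(U_x)$ and
$g_x=g(U_x)$. For $e=(x,y)$ let $w_e$ be the average of $w$ between $U_x$ and
$U_y$. Then $w_e\le\max(w_x,w_y)$ and
\begin{equation}\label{weights}
g_y-g_x=w_e(\delta_e-\kappa),\qquad
|w_x-w_e|,\ |w_y-w_e|\le\gamma\,w_e|\delta_e-\kappa| .
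\end{equation}
Define a probability on pairs consisting of a state and a junction by
\[
\Q(h,e):=\frac{\pi_G(h)\,w_e(h)}{Z},\qquad Z:=\E\sum_ew_e\le3\,\E\sum_xw_x .
\]
The constants $C$ below depend neither on $K$ nor on $D$.

\paragraph{Tightness}
The absolute jumps of each $U_x$ accumulate at rate at most $3$. Since
$|w'|\le\gamma w$, those of $w_e$ accumulate at rate at most $C\gamma w_e$.
Proposition \ref{spread} then gives
$\LL(w_e\Lambda_e)\le w_e(-c\Lambda_e+C+C\gamma\Lambda_e)$. By \eqref{drift},
once $\gamma$ is small,
\begin{equation}\label{QLambda}
\E_\Q\Lambda_e\le C .
\end{equation}

Next, Taylor's formula, \eqref{Rx} and \eqref{weights} give
\[
M\,\LL\sum_x\psi(U_x)\le-\sum_ew_e(\delta_e-\kappa)I_e
+\Bigl(\frac12+\frac Cd\Bigr)\sum_xw_x .
\]
The right side is integrable by Theorem \ref{upper}, so by \eqref{drift} its mean
is nonnegative. Assign each interior vertex of a path to the junction leaving it,
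and each vertex of $H$ to some junction incident to it. Let ${\cal E}$ be the set
of first and last junctions of the paths. Junctions in ${\cal E}$ are used at
most twice, and the others once. With \eqref{weights} we obtain the energy
inequality
\begin{equation}\label{key}
\E_\Q[(\delta_e-\kappa)I_e]\le\Bigl(\frac12+\frac Cd\Bigr)\,
\E_\Q\bigl[(1+\gamma|\delta_e-\kappa|)(1+{\bf 1}\{e\in{\cal E}\})\bigr].
\end{equation}
By Proposition \ref{spread} and \eqref{QLambda}, the left side is at least
$k(1-p)\E_\Q|\delta_e|-C$. For small $\gamma$ this yields
\begin{equation}\label{Qdelta}
\E_\Q|\delta_e|\le C,\qquad\text{and hence}\qquad\E\sum|\nabla g|\le CZ .
\end{equation}

\paragraph{Invariance of the limit in space}
Write $e+i$ for the junction $i$ steps after $e$ on the same path. By
\eqref{weights} and \eqref{Qdelta},
\begin{equation}\label{shift}
\E\sum_e|w_{e+1}-w_e|\le C\gamma Z,
\end{equation}
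where the sum is over the $e$ for which $e+1$ exists. On each path, the largest
$w_e$ is at most the average of the $w_e$ plus their total variation. So for
every $r$,
\begin{equation}\label{ends}
\Q(e\text{ is the $r$th junction of its path})\le1/\ell+C\gamma\to0 .
\end{equation}
Thus, for fixed $i$, the junction $e+i$ exists with probability tending to one,
and the law of $(h,e+i)$ is within $o(1)$ of $\Q$ in total variation.

Put $\xi_i=\delta_{e+i}$, with $\xi_i=0$ when $e+i$ does not exist. By
\eqref{Qdelta} the laws of $\xi$ under $\Q$ are tight. Pass to a subsequence along
which they converge to some $\mu$. Then $\mu$ is translation invariant and
$\E_\mu|\xi_0|<\infty$.

\paragraph{Invariance of the limit in time}
Sample $(h(0),e)$ from $\Q$ and run the allocation process. Let
$\varrho_t=w_e(h(Mt))/w_e(h(0))$. Since $\pi_G$ is invariant,
\[
\E_\Q[\varrho_t\,F(h(Mt),e)]=\E_\Q F
\]
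for bounded $F$. In particular $\E_\Q\varrho_t=1$. Now $|\log\varrho_t|$ is at
most $\gamma$ times the sum of the absolute increments of $U_x$ and $U_y$ over
the time $Mt$. From any initial state these have mean at most $C(t+\sqrt t)$.
Hence
\begin{equation}\label{time}
\E_\Q|\varrho_t-1|=2\,\E_\Q(1-\varrho_t)_+\le C\gamma(t+\sqrt t).
\end{equation}
So the law of $(h(Mt),e)$ is within $o(1)$ of $\Q$, uniformly for bounded $t$.

We claim that for each $t>0$
\begin{equation}\label{average}
\E_\Q\Bigl|\int_0^t\bigl[I_e-\varphi(\delta_e)\bigr](h(Ms))\,ds\Bigr|\to0 .
\end{equation}
Cut $[0,Mt]$ into blocks of fixed length $T$, discarding the remainder. Replace
the average of $I_e$ over each block by its conditional expectation at the start
of the block. The differences are bounded martingale increments, so their
contribution is $O(M^{-1/2})$. Within a block, $\delta_e$ changes by
$O(M^{-1/2})$ in mean. By \eqref{QLambda} and \eqref{time}, a block starts with
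$\Lambda_e>A$ with probability at most $C/A+o(1)$. On the other blocks
Proposition \ref{current}(c) applies. Letting $T\to\infty$ and then $A\to\infty$
proves \eqref{average}. The same statement follows for each $e+i$.

The martingales $Y_x(Mt)-Y_x(0)-\int_0^tR_x(Ms)\,ds$ have jumps $1/M$, no common
jumps, and predictable brackets $t(1+O(1/d))$. By the martingale central limit
theorem (Ethier and Kurtz (1986), Theorem 7.1.4), those of the clusters near $e$
converge to independent Brownian motions. This holds for any sequence of initial
states, so the Brownian motions are independent of the initial configuration.

By \eqref{Rx}, the remaining part of each $\delta_{e+i}(h(Mt))$ is uniformly
Lipschitz in $t$, so these processes are tight. By \eqref{ends} and
\eqref{average}, every limit solves \eqref{sde}. By \eqref{time}, it has law
$\mu$ at all times. Therefore $\mu$ is invariant for the infinite chain.

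\paragraph{Slope of the limit}
Let $\chi$ be continuous with compact support. By \eqref{time} and the slow
variation of $\delta_e$, for fixed $T$,
\[
\E_\Q[\chi(\delta_e)I_e]=\E_\Q\Bigl[\chi(\delta_e(h(0)))\,
\frac1T\int_0^TI_e(h(t))\,dt\Bigr]+o(1).
\]
So Proposition \ref{current}(c) and \eqref{QLambda} give
$\E_\Q[\chi(\delta_e)I_e]\to\E_\mu[\chi(\xi_0)\varphi(\xi_0)]$.

Let $\chi_A:\R\to[0,1]$ be continuous, equal to one on $[-A,A]$ and to zero
outside $[-2A,2A]$. Split the left side of \eqref{key} using $\chi_A(\delta_e)$
and $1-\chi_A(\delta_e)$. Bound the second part from below by Proposition
\ref{spread}, using the Cauchy--Schwarz inequality, \eqref{QLambda} and
\eqref{Qdelta}. The right side of \eqref{key} tends to $1/2$ by \eqref{Qdelta}
and \eqref{ends}. We get
\[
\frac12\ \ge\ \E_\mu[\chi_A(\xi_0)(\xi_0-\kappa)\varphi(\xi_0)]
+k(1-p)\limsup\E_\Q\bigl[|\delta_e|;\,|\delta_e|>2A\bigr]-\frac C{\sqrt A}\,.
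\]
As $A\to\infty$, the first term on the right has a limit, which is at least $1/2$
by Proposition \ref{mixture}. So this limit equals $1/2$, and the second term
tends to zero. In other words,
\begin{equation}\label{slope}
\lim_{A\to\infty}\limsup\E_\Q\bigl[|\delta_e|;\,|\delta_e|>A\bigr]=0,
\qquad\rho=\kappa\quad\mu\text{-a.s.}
\end{equation}

We use this to show that a smoothed version of $g$ has small gradient. Fix $L$.
If $x$ lies on a path at distance at least $L$ from both ends, let $\hat g_x$ be
the average of $g$ over the $2L+1$ nearest vertices of the path. Otherwise let
$\hat g_x=g_x$. By \eqref{Qdelta},
\begin{equation}\label{close}
\E\sum_x|\hat g_x-g_x|\le2L\,\E\sum|\nabla g|\le CLZ .
\end{equation}
On each of the first $L$ junctions of a path, $|\nabla\hat g|$ is at most the sum
of $|\nabla g|$ over the first $2L$ junctions. The same holds at the other end.
By \eqref{ends} and \eqref{slope}, these junctions contribute $o(Z)$ to
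$\E\sum|\nabla\hat g|$. On every other junction $e$,
\[
\nabla\hat g=\frac1{2L+1}\sum_{|i|\le L}w_{e+i}(\delta_{e+i}-\kappa).
\]
Let $t_A(\delta)$ be $\delta-\kappa$ truncated to $[-A,A]$. Replace
$\delta_{e+i}-\kappa$ by $t_A(\delta_{e+i})$, and then $w_{e+i}$ by $w_e$ with
the help of \eqref{shift}. The contribution of these junctions, divided by $Z$,
is at most
\[
\E_\Q|\delta_e-\kappa-t_A(\delta_e)|+CAL\gamma
+\E_\Q\Bigl|\frac1{2L+1}\sum_{|i|\le L}t_A(\xi_i)\Bigr| .
\]
Pass to the limit and then let $A\to\infty$. By \eqref{slope},
\begin{equation}\label{flat}
\limsup\frac1Z\,\E\sum|\nabla\hat g|\ \le\ \varepsilon_L:=
\E_\mu\Bigl|\frac1{2L+1}\sum_{|i|\le L}\xi_i-\kappa\Bigr| ,
\end{equation}
and $\varepsilon_L\to0$ as $L\to\infty$ by the ergodic theorem.

\paragraph{The uniform bound}
Apply Lemma \ref{median} to the numbers $U_x$, and \eqref{poincare} to $\hat g$.
Since $\gamma=K\iota(H)/\ell$,
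\[
\sum_x(w_x-1)\le\gamma\sum_x|g_x|
\le3\gamma\sum_x|g_x-\hat g_x|+18K\sum|\nabla\hat g| .
\]
By \eqref{close} and \eqref{flat}, the mean of the right side is at most
$(18K\varepsilon_L+o(1))Z$. Choose $L$ with $18K\varepsilon_L<1/6$, and recall
that $Z\le3\,\E\sum_xw_x$. Then, eventually along the subsequence,
\begin{equation}\label{final}
\E\sum_xw_x\le2N .
\end{equation}
The levels $D$ were arbitrary, and the argument can be started from any
subsequence. So \eqref{final} holds for all $D$ at once, for all but finitely
many graphs of the original sequence.

The $U_x$ sum to zero and $H_\ell$ is connected, so
$\max_x|g_x|\le\sum|\nabla g|$. By \eqref{Qdelta} and \eqref{final}, this has
mean at most $CN$. Let $D\to\infty$, and use $N\le2\ell|H|$ and $\iota(H)\le3$:
\[
\E\sinh\bigl(\gamma\max_x|U_x|\bigr)\le C\gamma N\le CK|H| .
\]
By Jensen's inequality,
\[
\E\max_x|U_x|\le\frac{\ell}{\iota(H)}\cdot\frac{\log(1+CK|H|)}K\,.
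\]
Since $|H|\ge2$, the last factor is at most $\varepsilon\log|H|$ when $K$ is
large in terms of $\varepsilon$ only. Thus the inequality of the theorem holds
eventually along every sequence with $d,\ell\to\infty$, which is equivalent to
the statement. \qed

\end{document}
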